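\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}[section]
\theoremstyle{remark}
\newtheorem{oprob}[thm]{Open problem}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\sR}{{}^*{\mathbb R}}
\newcommand{\sC}{{}^*{\mathbb C}}
\DeclareMathOperator{\Aut}{Aut}
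\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}

\title[Freeness and rigidity of large real arrangements]
{Freeness and rigidity of large real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Terao's open problem asks whether the freeness of an arrangement is determined by its intersection lattice. It has a negative answer in characteristic $11$, and it is open in characteristic zero even for real line arrangements. In this paper, we answer it affirmatively for every sufficiently large real line arrangement in which a fixed proportion greater than one half of the lines are dual to points of a curve of bounded degree. The curve may be reducible, and nothing is assumed about the other lines. To prove this, we show that such an arrangement, if free, is either divisionally free or has a line with boundedly many intersection points whose position is the same in all realizations, up to Galois conjugation. This also gives a positive answer, in this class, to a weak form of a problem of Yoshinaga.
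\end{abstract}

\maketitle

\section{Introduction}

Freeness of a hyperplane arrangement is an algebraic property, and a basic question is how much of it can be seen in the intersection lattice. We consider central arrangements in $\bC^3$, viewed as arrangements of lines in $\bP^2_\bC$. For a line $H$ of an arrangement $\cA$, let $n_{\cA,H}$ be the number of intersection points on $H$. Suppose that $\chi(\cA,t)=(t-1)(t-a)(t-b)$ with $a\le b$ real. If $n_{\cA,H}>a$ for some $H$, then the lattice decides freeness, by a theorem of Abe (Theorem \ref{basic}). So the difficulty lies in the class
\[
\cS=\{\cA\mid \chi(\cA,t)=(t-1)(t-a)(t-b),\ a\le b\text{ real},\ n_{\cA,H}\le a\text{ for all }H\in\cA\}.
\]
Abe, Cuntz, Kawanoue and Nozawa \cite{ACKN} classified the free members of $\cS$ with at most $12$ lines. They also found members with $13$ and $15$ lines which move in one dimensional families. The aim of this paper is to study $\cS$ when the number of lines is large.

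A \emph{realization} of $L(\cA)$ is a complex line arrangement whose intersection lattice is identified with $L(\cA)$. We call $H\in\cA$ a \emph{rigid line} if its intersection points are algebraic in some projective coordinate on $H$, and if in every realization the corresponding points are, in a suitable coordinate, their images under one automorphism of $\bC$. We write $\cA^\vee$ for the set of points of the dual plane given by the lines of $\cA$. Our main theorem is the following.

\begin{thm}\label{Main}
For every integer $k\ge1$ and every $\varepsilon>0$, there are constants $n_0$ and $h_0$ with the following property. Let $\cA$ be a real line arrangement with $n\ge n_0$ lines. Assume that at least $(\frac12+\varepsilon)n$ points of $\cA^\vee$ lie on a possibly reducible algebraic curve of degree at most $k$.
\begin{enumerate}
\item If $\cA\in\cS$, then $\cA$ has a rigid line $H$ with $n_{\cA,H}\le h_0$.
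\item The complex realizations of $L(\cA)$ are either all free or all non-free.
\end{enumerate}
\end{thm}

Our proof combines the theory of rank two multiarrangements with incidence geometry and additive combinatorics. It uses no computer calculation.

The motivation for Theorem \ref{Main} is the following problem (see \cite[Conjecture 4.138]{OT}).

\begin{oprob}[Terao]\label{terao}
Over a fixed field, is an arrangement free whenever it has the same intersection lattice as a free arrangement?
\end{oprob}

Tsujie \cite{Ts} recently gave a counterexample with $27$ lines over $\mathbb F_{121}$. For complex line arrangements, the answer is affirmative up to $12$ lines \cite{FV}, $14$ lines \cite{BK}, $16$ lines \cite{AS1}, $17$ lines \cite{MSS,AS2} and $18$ lines \cite{AS2}, and the preprint \cite{Tw} treats up to $20$ lines. For any number of lines, it is affirmative when the smaller exponent is at most $8$ \cite{AS2}, and for the classes found by Wakefield and Yuzvinsky \cite{WY}. It is also affirmative when some point has multiplicity at least the smaller exponent, a result of Dimca (see \cite[Theorem 6.3]{DIM}). In particular, it is affirmative when half of the lines pass through one point. Arrangements contained in three pencils were studied by Marchesi and Vall\`es \cite{MV}.

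A pencil is a line in the dual plane. Hence Theorem \ref{Main} extends the last positive result from one point to any bounded number of points, for large real arrangements.

\begin{cor}\label{pencils}
Fix $k$ and $\varepsilon>0$. Over $\bR$, and over $\bQ$, Problem \ref{terao} has an affirmative answer for all but finitely many lattices of line arrangements in which a proportion at least $\frac12+\varepsilon$ of the lines pass through one of $k$ given points. The same holds for arrangements in which that proportion of the lines are tangent to a curve of class at most $k$.
\end{cor}

The examples of \cite{ACKN} answer the next question negatively.

\begin{prob}[Yoshinaga, \cite{Y2}]\label{yoshi}
Is every free arrangement inductively free or rigid?
\end{prob}

A weak form of it survives for large arrangements. Recall that a free line arrangement with exponents $(1,a,b)$ is \emph{divisionally free} if $n_{\cA,H}\in\{a+1,b+1\}$ for some $H\in\cA$.

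\begin{cor}\label{dich}
A free arrangement satisfying the assumptions of Theorem \ref{Main} is divisionally free or has a rigid line with at most $h_0$ intersection points.
\end{cor}

\begin{rem}
We do not settle Problem \ref{terao} in characteristic zero. We need one real realization and the assumption on $\cA^\vee$, and our proof gives no values for $n_0$ and $h_0$. The real realization is essential in Theorem \ref{Main} (1). Indeed, for $N\ge3$ the arrangement $(x^N-y^N)(y^N-z^N)(z^N-x^N)=0$ lies in $\cS$ and in three pencils, and each of its lines has $N+1$ intersection points.

Several ideas are borrowed. Comparing realizations through their restrictions to one line goes back to \cite{Y1,WY}. Composing correspondences in order to apply an incidence bound is the method of Elekes and Szab\'o \cite{E2,ES}. The ring of multipliers in \S\ref{directions} is modeled on \cite{BKT}. The unit vectors in \S\ref{unique} come from the relaxation of the maximum cut problem in \cite{GW}.
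\end{rem}

The paper is organized as follows. In \S\ref{prel}, we collect the results we use and pass to a limit of counterexamples. In \S\ref{tri}, we treat arrangements contained in three pencils. In \S\ref{curves}, we show that almost all lines of the limit pass through points of very high multiplicity. In \S\ref{two} and \S\ref{three}, we find the rigid line when there are two, respectively at least three, such points. In \S\ref{end}, we finish the proofs.

\section{Preliminaries}\label{prel}

In this section, we fix the notation and state the known results that we need. Our general reference is \cite{OT}.

\subsection{Basic facts on arrangements}

Let $\cA$ be an arrangement of $n$ lines. Let $m_P$ be the number of its lines through a point $P$, and set $\mu_\cA=\sum_P(m_P-1)$, where $P$ runs over the intersection points. Then $\chi(\cA,t)=(t-1)\chi_0(\cA,t)$ with
\[
\chi_0(\cA,t)=t^2-(n-1)t+\mu_\cA-(n-1).
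\]
If $\cA$ is free with exponents $(1,a,b)$, then $\chi_0(\cA,t)=(t-a)(t-b)$ by Terao's factorization theorem. For a line $H\notin\cA$, we let $n_{\cA,H}$ be the number of points in which $H$ meets $\cA$. Adding $H$ increases $\mu_\cA$ by $n_{\cA,H}$.

The \emph{Ziegler restriction} onto $H\in\cA$ is the set of intersection points $P\in H$, with multiplicities $m_P-1$. Its exponents $(e_1,e_2)$ satisfy $e_1+e_2=n-1$. They are unchanged by projectivities of $H$ and by automorphisms of $\bC$.

\begin{thm}\label{basic}
Let $H\in\cA$, and let $(e_1,e_2)$ be as above.
\begin{enumerate}
\item \textup{(\cite{A2}; see also \cite{ACKN})} Assume that $\chi_0(\cA,t)$ has real roots $a\le b$ and that $n_{\cA,H}>a$. Then $\cA$ is free if and only if $n_{\cA,H}\in\{a+1,b+1\}$.
\item \textup{(\cite{Y1})} We have $\chi_0(\cA,0)\ge e_1e_2$, with equality if and only if $\cA$ is free.
\item \textup{(\cite{A1})} If $n_{\cA,H}\ge3$ and no multiplicity of the Ziegler restriction exceeds $(n-1)/2$, then $|e_1-e_2|\le n_{\cA,H}-2$.
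\end{enumerate}
\end{thm}

Let $\cA\in\cS$ with $n\ge2$. It is not a pencil, because a pencil has $a=0$. A line not through $P$ has at least $m_P$ intersection points. Hence
\begin{equation}\label{S}
n_{\cA,H}\le\frac{n-1}2\quad(H\in\cA),\qquad m_P\le\frac{n-1}2,\qquad \chi_0(\cA,0)\le\frac{(n-1)^2}4 .
\end{equation}

\subsection{Facts from incidence geometry}

\begin{thm}\label{inc}
Fix $c>0$ and $d\ge1$. The implied constants below depend only on $c$ and $d$.
\begin{enumerate}
\item \textup{(Szemer\'edi--Trotter; \cite{To} over $\bC$)} Given $N$ points of $\bC^2$ and $r\ge2$, the number of lines containing at least $r$ of them is $O(N^2/r^3+N/r)$.
\item \textup{(\cite{PS})} Let $X,Y\subset\bR$ have at most $N$ elements, with $N$ large. Then $O(N)$ irreducible curves of degree at most $d$ contain at least $cN$ points of $X\times Y$.
\item \textup{(\cite{E2}; see also \cite[Theorem 2.3]{PRRW})} Let $X,Y\subset\bR$ have at most $N$ elements. Among any $cN$ lines, each containing at least $cN$ points of $X\times Y$, there are $\Omega(N)$ which are concurrent or parallel.
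\item \textup{(\cite[Theorem 6.1]{RSZ})} Let $C_1,C_2,C_3$ be irreducible complex plane curves of degree at most $d$, not necessarily distinct, whose union is neither a line nor a cubic. Let $X_i\subset C_i$ have at most $N$ points, none of which lies on two different curves among the $C_j$. Then $X_1\times X_2\times X_3$ contains $O(N^{11/6})$ collinear triples of distinct points.
\item \textup{(\cite{BS})} Let $f\in\bC(\zeta)$ be a rational function of degree at most $d$, not of the form $\gamma\zeta^j$. Then there are $O(1)$ roots of unity $\zeta$ for which $f(\zeta)$ is a root of unity.
\end{enumerate}
\end{thm}

The following consequence of (1) is the argument of \cite{E1}.

\begin{lem}\label{dilates}
There is an absolute constant $C_0$ with the following property. Let $E,Y,M\subset\bC$ be finite, with $|E|\ge2$ and $E+\lambda E\subset Y$ for all $\lambda\in M$. Then $|M|\le C_0(|Y|/|E|)^2$.
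\end{lem}

\begin{proof}
The $|M||E|$ lines $y=\lambda x+v$, with $\lambda\in M$ and $v\in E$, each contain $|E|$ points of $E\times Y$. Apply Theorem \ref{inc} (1).
\end{proof}

\subsection{Limits of arrangements}\label{limit}

Suppose that Theorem \ref{Main} (1) fails for some $k$ and $\varepsilon$. Then for each $\nu\ge3$ there is a real $\cA_\nu\in\cS$ with $n\ge\nu^3$ lines, satisfying the assumption on the curve, which has no rigid line with at most $\nu$ points.

At most one line of $\cA_\nu$ has at most $\nu$ points. Indeed, if there were two, every other line would pass through their common point or would join a point of one to a point of the other. This would give $n\le(n-1)/2+\nu^2$, which is false. If such a line exists and its points are algebraic in some coordinate, choose a realization $\cB_\nu$ showing that it is not rigid. Otherwise set $\cB_\nu=\cA_\nu$.

Let $\cA$ and $\cB$ be the ultraproducts of these sequences along a non-principal ultrafilter. They are arrangements over $\sR$ and $\sC$ with the same lattice, and $n=|\cA|$ is infinite. Objects of $\cB$ corresponding to objects of $\cA$ are marked by a prime. By {\L}o\'s's theorem, we obtain a contradiction as soon as we prove the following.

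\begin{prop}\label{goal}
There is a line $\ell\in\cA$ with finitely many intersection points, which are standard algebraic numbers or $\infty$ in a suitable coordinate. In a suitable coordinate on $\ell'$, the corresponding points of $\cB$ are their images under an automorphism of $\bC$.
\end{prop}

We use the usual language of ultraproducts. ``Finite'' means standard finite, and $|X|$ is the cardinality of an internal set. We write $f\lesssim g$ if $f\le Cg$ for a standard $C$, and $f=o(g)$ if $f/g$ is infinitesimal. An internal set $X$ is \emph{large} if $|X|\gtrsim n$.

The \emph{mass} of a subset of $\cA$, or of $\cA^\vee$, is its Loeb measure, normalized so that an internal set $X$ has mass equal to the standard part of $|X|/n$. Sets of pairs of lines, of concurrent triples, and of intersection points are measured in the same way, with $n^2$ in place of $n$. ``Null'' and ``almost all'' refer to these measures. A measurable set can be approximated in measure by its internal subsets. An internal subset of a countable set is finite.

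Let $X$ be a hyperfinite subset of an internal abelian group. An internal set $Y$ is \emph{$X$-bounded} if it is covered by finitely many translates of $X-X$. We use three standard facts (see \cite[Chapters 2 and 6]{TV}).
\begin{itemize}
\item (Ruzsa covering.) If $|Y+X|\lesssim|X|$, then $Y$ is $X$-bounded.
\item (Pl\"unnecke--Ruzsa.) If $|X-X|\lesssim|X|$, then the $X$-bounded sets have size $\lesssim|X|$, and are closed under sums, differences and finite unions.
\item (Balog--Szemer\'edi--Gowers.) If $|U|,|V|,|W|\lesssim n$ and $u+v\in W$ for $\gtrsim n^2$ pairs $(u,v)\in U\times V$, then $U$ contains a large set $X$ with $|X-X|\lesssim n$.
\end{itemize}

An \emph{elementary group} is the group of translations of the affine line, or the group of dilations with a given center. It acts simply transitively on the line, or on the line minus the center. We say that a large subset $X$ of this orbit is \emph{structured} for the group if $|X-X|\lesssim n$, where differences are taken in the group.

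\begin{lem}\label{sumprod}
A large subset of $\sC$ is structured for at most one elementary group.
\end{lem}

\begin{proof}
Let $X$ be structured for two different groups, with difference sets $D_1$ and $D_2$. The sets $D_1X$ and $D_2X$ have size $\lesssim n$. The groups meet trivially, so the maps $g_2g_1^{-1}$ with $g_i\in D_i$ are distinct, and there are $\gtrsim n^2$ of them. The graph of each contains $|X|$ points of $D_1X\times D_2X$. This contradicts Theorem \ref{inc} (1).
\end{proof}

\begin{lem}\label{short}
If a line $\ell$ meets $\cA$ in finitely many points, then $\ell\in\cA$.
\end{lem}

\begin{proof}
Suppose that $\ell\notin\cA$, and set $h=n_{\cA,\ell}$. By \eqref{S}, we have $h\ge3$, and Theorem \ref{basic} (3) applies to $\ell$ in $\cA\cup\{\ell\}$. With Theorem \ref{basic} (2), this gives
\[
\chi_0(\cA,0)+h-1=\chi_0(\cA\cup\{\ell\},0)\ge\frac{n^2-(h-2)^2}4 .
\]
Since $n$ is infinite, this contradicts \eqref{S}.
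\end{proof}

\section{Absence of real triangular arrangements in $\cS$}\label{tri}

In this section, all arrangements are ordinary finite real arrangements. We study three pencils with non-collinear centers.

\subsection{Extremal lines}

Choose coordinates in which the centers are the coordinate points. Apart from the three sides $xyz=0$, the lines of the pencils are $x=\alpha_1y$, $y=\alpha_2z$ and $z=\alpha_3x$, with $\alpha_i\in\bR^\times$. Three such lines are concurrent if and only if $\alpha_1\alpha_2\alpha_3=1$.

Let $A_1,A_2,A_3\subset\bR^\times$ be finite and non-empty, and set $N=|A_1|+|A_2|+|A_3|$. A \emph{triple} is an element of $A_1\times A_2\times A_3$ with product $1$. For $\alpha\in A_i$, let $\rho(\alpha)$ be the number of triples with $i$-th entry $\alpha$. The line $\alpha$ has
\[
\tau(\alpha)=N-|A_i|-\rho(\alpha)
\]
intersection points off the sides.

\begin{lem}\label{vertex}
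Let $\{i,j,l\}=\{1,2,3\}$. Let $\alpha\in A_i$ have maximal absolute value, let $\gamma\in A_l$ have minimal absolute value, and set $r=1/|\alpha\gamma|$. Then $\tau(\alpha)+\tau(\gamma)\ge N-2$. If equality holds, then:
\begin{enumerate}
\item $\pm r\in A_j$, $-\alpha\in A_i$ and $-\gamma\in A_l$;
\item every $\beta\in A_j$ with $|\beta|\le r$ is in a triple with $\alpha$, and every $\beta\in A_j$ with $|\beta|\ge r$ is in a triple with $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\beta\in A_j$ is in a triple with $\alpha$, then $|\beta|\le r$. If it is in a triple with $\gamma$, then $|\beta|\ge r$. Hence $\rho(\alpha)+\rho(\gamma)\le|A_j|+2$, which is the inequality. Equality means that both $r$ and $-r$ are in triples with $\alpha$ and with $\gamma$, and that every other $\beta$ is in a triple with one of them. This gives (1) and (2).
\end{proof}

\begin{prop}\label{triangular}
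Let $\cC$ consist of the lines given by $A_1,A_2,A_3$ and some of the sides. Assume that the three centers are intersection points of $\cC$. Then $\cC\notin\cS$.
\end{prop}

\begin{proof}
Suppose that $\cC\in\cS$, with roots $a\le b$. Let $s_i=1$ if the side opposite to the $i$-th center belongs to $\cC$, and $s_i=0$ otherwise. Then $|\cC|=N+s_1+s_2+s_3$, and a line $\alpha\in A_i$ has $\tau(\alpha)+1+s_i$ intersection points. For $\alpha$ and $\gamma$ as in Lemma \ref{vertex}, we obtain
\[
|\cC|-1\ge2a\ge\tau(\alpha)+\tau(\gamma)+2+s_i+s_l\ge|\cC|-s_j .
\]
So equality holds throughout, for every choice of $i,j,l,\alpha,\gamma$. Thus all sides belong to $\cC$, we have $a=b=N/2+1$, and $\tau(\alpha)=N/2-1$.

We show that $A_j=-A_j$. Let $\beta\in A_j$ with $|\beta|\le r$. Then $\delta=1/(\alpha\beta)\in A_l$. We have $|\delta|\le1/|\alpha\beta_0|$, where $\beta_0\in A_j$ has minimal absolute value. Apply Lemma \ref{vertex} (2) to $-\alpha$ and $\beta_0$. It shows that $\delta$ is in a triple with $-\alpha$, that is, $-\beta\in A_j$. If $|\beta|\ge r$, we argue in the same way with $-\gamma$ and an element of $A_j$ of maximal absolute value.

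Hence every $|A_i|$ and every $\tau(\alpha)$ is even, and the number $T$ of triples is divisible by $4$. Counting intersection points gives
\[
\chi_0(\cC,0)=\sum_{i<j}|A_i||A_j|-T+N+1 .
\]
This equals $(N/2+1)^2$, so $N^2/4=\sum_{i<j}|A_i||A_j|-T$ is divisible by $4$. Therefore $4$ divides $N$, and $\tau(\alpha)=N/2-1$ is odd. This is a contradiction.
\end{proof}

\subsection{A lower bound for unions of pencils}

For a summable sequence $w=(w_i)$ of non-negative numbers, we set $|w|=\sum w_i$ and
\[
\beta(w)=\frac14\Bigl(|w|^2-\max\{0,\,2\max_iw_i-|w|\}^2\Bigr).
\]

\begin{lem}\label{lower}
Let $\cC$ be a real arrangement consisting of $w_i$ lines through a point $P_i$, for $1\le i\le h$, where no line contains two of the $P_i$. Assume that the $P_i$ are collinear or that $h=3$. Then $\mu_\cC\ge\beta(w)-|w|-h^2$.
\end{lem}

\begin{proof}
If $2w_i\ge|w|$ for some $i$, the intersections of the $i$-th pencil with the other lines give $\mu_\cC\ge w_i(|w|-w_i)=\beta(w)$. So assume that $2w_i<|w|$ for all $i$.

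If the $P_i$ are collinear, we add the line through them. Theorem \ref{basic} (2) and (3) give $\mu_\cC\ge(|w|^2-h^2)/4$.

Otherwise we use induction on $|w|$. By Lemma \ref{vertex}, deleting a suitable line lowers $\mu_\cC$ by at least $|w|/2-1$. It lowers $\beta(w)$ by less than $|w|/2$.
\end{proof}

\section{Determination of the heavy curves}\label{curves}

From now on, $\cA$ and $\cB$ are as in \S\ref{limit}. A \emph{heavy curve} is an irreducible curve of finite degree in the dual plane over $\sC$ which contains a large subset of $\cA^\vee$. Two such curves meet in finitely many points, so there are countably many of them. In this section, we show that they have total mass $1$ and that they are all lines.

We work in the dual plane. For $q\in\cA^\vee$, the first inequality of \eqref{S} says that at most $n/2$ lines join $q$ to the other points of $\cA^\vee$.

\subsection{The total mass}

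Let $C_1,C_2\subset\bP^2_\bC$ be irreducible curves of degree at most $k$, possibly equal, and assume that $C_2$ is not a line. For $q,\hat q\notin C_1\cup C_2$, let $R_{q,\hat q}\subset C_1\times C_1$ be the closure of the set of pairs $(x,\hat x)$ for which there is $y\in C_2\setminus\{x,\hat x\}$ with $q\in\overline{xy}$ and $\hat q\in\overline{\hat xy}$. It has bounded degree, and its projections to $C_1$ have finite fibers.

\begin{lem}\label{compose}
Let $\Gamma\subset C_1\times C_1$ be an irreducible curve, and let $V$ be the set of pairs $q\ne\hat q$ with $\Gamma\subset R_{q,\hat q}$. Then each $q$ is the first entry of $O_k(1)$ pairs in $V$, and all first entries lie on a curve of degree $O_k(1)$.
\end{lem}

\begin{proof}
We may assume that $V\ne\emptyset$. Consider the irreducible surface $\Sigma=\Gamma\times C_2$. The formulas $\alpha(x,\hat x,y)=\overline{xy}$ and $\hat\alpha(x,\hat x,y)=\overline{\hat xy}$ define dominant rational maps from $\Sigma$ to the plane of lines. A pair $(q,\hat q)\in V$ gives an irreducible curve $Z\subset\Sigma$, dominating $\Gamma$, along which $\alpha$ passes through $q$ and $\hat\alpha$ passes through $\hat q$. Given $q$, there are $O_k(1)$ possibilities for $Z$. The point $y$ moves along $Z$ and $C_2$ is not a line, so $\hat\alpha$ is not constant on $Z$. Hence $Z$ determines $\hat q$. This proves the first assertion.

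The set $V$ is constructible of bounded complexity. So it remains to show that the first entries are not Zariski dense. Suppose that they are. Then the curves $Z\times\{q\}$ fill a dense constructible subset of the irreducible threefold $\{(\sigma,q)\mid q\in\alpha(\sigma)\}$. Near a general point of $\Sigma$, the map $\Psi=\hat\alpha\circ\alpha^{-1}$ is a local biholomorphism. It sends the pencil at $q$ into the pencil at $\hat q$ for a dense set of $q$. By continuity it sends all pencils into pencils.

By the local form of the fundamental theorem of projective geometry, $\Psi$ is induced by a projectivity $g$, and $g(q)=\hat q$ for these pairs. But $\Psi$ preserves the pencil at $y$ for all $y$ in an open subset of $C_2$. Since $C_2$ is not a line, $g$ is the identity. This contradicts $q\ne\hat q$.
\end{proof}

\begin{prop}\label{mass}
The heavy curves have total mass $1$.
\end{prop}

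\begin{proof}
Otherwise there is a large set $Q\subset\cA^\vee$ disjoint from all heavy curves. We may assume that $Q$ is also disjoint from the curve $C$ given by the assumption of Theorem \ref{Main}. Let $q\in Q$. The $(\frac12+\varepsilon)n$ points of $\cA^\vee\cap C$ lie on at most $n/2$ lines through $q$. So $q$ is collinear with at least $\varepsilon n$ pairs of distinct points of $\cA^\vee\cap C$.

After shrinking $Q$, we find components $C_1,C_2$ of $C$ and a standard $c>0$ such that each $q\in Q$ is collinear with $cn$ pairs of distinct points in $X_1\times X_2$, where $X_i=\cA^\vee\cap C_i$. If $C_1$ and $C_2$ are lines, then the dual of Theorem \ref{inc} (3) gives a large collinear subset of $Q$, a contradiction. So we may assume that $C_2$ is not a line.

By the Cauchy--Schwarz inequality, there are $\gtrsim n^2$ pairs $q\ne\hat q$ in $Q$ for which $R_{q,\hat q}$ contains $c'n$ points of $X_1\times X_1$, with a fixed standard $c'>0$. Each such $R_{q,\hat q}$ has an irreducible component containing $c''n$ of these points. Project each factor $C_1$ onto a real line and apply Theorem \ref{inc} (2). This shows that $\lesssim n$ curves occur as such components. Hence one of them occurs for $\gtrsim n$ pairs. By Lemma \ref{compose}, a large subset of $Q$ lies on a curve of finite degree, a contradiction.
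\end{proof}

\subsection{Absence of heavy curves of degree at least three}\label{deg3}

Let $C$ be a heavy curve of mass $w$ which is not a line, and set $X=\cA^\vee\cap C$. We discard the countably many points lying on two heavy curves. By Theorem \ref{inc} (4), almost every collinear triple on three given heavy curves, with one point in $X$, is of one of two kinds:
\begin{itemize}
\item $C$ is a cubic, and all three points lie on $C$;
\item $C$ is a conic, and two of the points lie on $C$.
\end{itemize}
We project $\cA^\vee$ from a point $x\in X$ and use Proposition \ref{mass}. The following statements hold for almost all $x$.

If $\deg C\ge4$, the projection is injective off a null set, which contradicts \eqref{S}. If $\deg C=3$, its image has mass at least $(1-w)+w/2$, so $w=1$. No four points of $X$ are collinear, so $\mu_\cA\ge\frac23\binom{|X|}2=n^2/3+o(n^2)$. This also contradicts \eqref{S}.

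\subsection{Absence of heavy conics}

Now let $C$ be a conic. For almost all $x\in X$, the projection from $x$ is injective on $X$, and on $\cA^\vee\setminus X$ off a null set. By \eqref{S}, we have $w=\frac12$, and the two images agree up to null sets. For $y\notin C$, let $\iota_y\in\PGL_2(\sR)$ be the involution of $C$ with center $y$. We have shown the following.
\begin{itemize}
\item For almost all $(x,y)\in X\times(\cA^\vee\setminus X)$, we have $\iota_y(x)\in X$.
\item For almost all $(x,\hat x)\in X^2$, we have $\hat x=\iota_y(x)$ for some $y\in\cA^\vee\setminus X$.
\end{itemize}

\begin{step}
We show that $\cA^\vee$ is close to a regular polygon together with its directions.
\end{step}

Set $\Sym(\delta)=\{g\in\PGL_2(\sR)\mid|gX\setminus X|\le\delta n\}$. This set is symmetric, and $\Sym(\delta)^2\subset\Sym(2\delta)$. There are an infinitesimal $\delta_0$ and an internal set $Y\subset\cA^\vee\setminus X$ of mass $\frac12$ with $\iota_y\in\Sym(\delta_0)$ for all $y\in Y$. By Theorem \ref{inc} (2), we have $|\Sym(1/4)|\lesssim n$. Hence for some $\delta=2^j\delta_0$ with $j$ finite, the set $U=\Sym(\delta)$ satisfies $|U^2|<\frac32|U|$.

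By an argument of Freiman, $U^2$ is a group. Indeed, $|gU\cap U|>|U|/2$ for $g\in U^2$. So for $g,h\in U^2$ the sets $g^{-1}U$ and $hU$ meet, and $gh\in U^2$.

Finite subgroups of $\PGL_2(\bR)$ are cyclic or dihedral. Hence $U^2$ is dihedral, of order $2N$ with $N\ge|Y|-1$. Let $\Omega$ be the group of $N$-th roots of unity. Choose affine coordinates over $\sC$ in which $C=\{(\zeta,\zeta^{-1})\}$ and the rotations are $\zeta\mapsto\omega\zeta$ with $\omega\in\Omega$. The reflections are $\zeta\mapsto c/\zeta$, with $c$ in a coset of $\Omega$. They are the involutions whose centers are the points at infinity of slope $-1/c$. Let $D$ be the set of these $N$ points. It contains all points of $Y$ but at most one.

Almost all pairs in $X^2$ are exchanged by a reflection. So, after rescaling the coordinates, almost all of $X$ lies in $O=\{(\zeta,\zeta^{-1})\mid\zeta\in\Omega\}$, and $D$ consists of the slopes in $-\Omega$. Averaging $|\omega X\cap X|\ge|X|-2\delta n$ over the rotations gives $N\le|X|+o(n)$. Thus $N=n/2+o(n)$, and $\cA^\vee$ differs from $O\cup D$ by $o(n)$ points.

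\begin{step}
We show that every line joining two affine points of $\cA^\vee$ meets $D$.
\end{step}

This is clear for two points of $O$. Let $z=(z_1,z_2)\in\cA^\vee$ be an affine point. A line through $z$ which misses $D$ contains at most one point of $O$. The lines from $z$ to $D\cap\cA^\vee$ already number $n/2+o(n)$. By \eqref{S}, the line from $z$ to $(\zeta,\zeta^{-1})$ therefore meets $D$ for almost all $\zeta\in\Omega$. This means that
\[
\frac{z_2\zeta-1}{\zeta(\zeta-z_1)}\in\Omega .
\]
By Theorem \ref{inc} (5), the left hand side is a monomial in $\zeta$. Hence either $z_1z_2=1$ and $z\in O$, or $z=0$ and $-1\in\Omega$. In the second case, all lines from $z$ to $O$ meet $D$.

\begin{step}
We derive a contradiction.
\end{step}

Let $m$ be the number of points of $\cA^\vee$ at infinity. The corresponding lines of $\cA$ pass through one point $P$. The number of other lines is $p=n-m$, and $p\le N+1$ by the previous step. Let $W$ be the sum of $m_Q-1$ over the intersection points $Q$ lying on no line of $\cA$ through $P$. Then $\chi_0(\cA,0)=(m-1)p+W$.

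Set $j=|D\setminus\cA^\vee|=o(n)$. Since $m\ge N-j$ and $p>m$, the inequalities \eqref{S} give
\[
W\le\frac{(p-m+1)^2}4\le\frac{(j+2)^2}4 .
\]
Each point of $D\setminus\cA^\vee$ lies on at least $N/3$ chords of $O\cap\cA^\vee$, so $W\ge jN/3$. Hence $j=0$, and then $W=0$ by the previous step. The roots of $\chi_0(\cA,t)$ are therefore $m-1$ and $p$. A line of $\cA$ not through $P$ has at least $m$ intersection points, which contradicts $\cA\in\cS$.

\medskip

We have proved that all heavy curves are lines. Returning to the original plane, we call the corresponding points $P_1,P_2,\dots$ the \emph{heavy points}. Let $S_i$ be the set of lines of $\cA$ through $P_i$, and let $m_i$ be its mass. We may assume that
\[
\tfrac12\ge m_1\ge m_2\ge\cdots>0,\qquad\sum_im_i=1 .
\]
In particular, there are at least two heavy points.

\section{Arrangements with two heavy points}\label{two}

In this section, we prove Proposition \ref{goal} when there are exactly two heavy points. Then $m_1=m_2=\frac12$.

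\subsection{Almost invariant sets}

Take $\ell=\overline{P_1P_2}$ as the line at infinity. The affine lines of $\cA$ through $P_1$ and $P_2$ are $x=u$ with $u\in S$, and $y=v$ with $v\in T$. The other affine lines are the graphs of a set $\cG$ of invertible affine maps, and $s=|\cG|=o(n)$. The graph of $g\in\cG$ has at least $|gS\cup T|$ intersection points. Since $n-1\le|S|+|T|+s$, the inequalities \eqref{S} give
\begin{equation}\label{almost}
|gS\mathbin{\triangle}T|\le s\qquad(g\in\cG).
\end{equation}

If the maps in $\cG$ have at most one slope, then $\ell$ meets $\cA$ in at most three points, and Proposition \ref{goal} follows from Lemma \ref{short}. So we assume that they have $\kappa\ge2$ different slopes. By Proposition \ref{triangular}, their graphs have no common affine point.

Call the maps $g^{-1}\hat g$, with $g,\hat g\in\cG$, \emph{generators}. By \eqref{almost}, a product $h$ of $t$ generators satisfies $|hS\setminus S|\le ts$. Let $\cT_t\subset\sR$ be the set of translations which are products of $t$ generators.

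\begin{lem}\label{transl}
We have $|\cT_4|\ge\max\{2,s/\kappa\}$, and $|\cT_t|\le4ts$ for every finite $t\ge1$.
\end{lem}

\begin{proof}
Some slope is shared by $s/\kappa$ maps, so $|\cT_4|\ge s/\kappa$. If two graphs are parallel, then some generator is a non-trivial translation. Otherwise three graphs form a triangle. Then two generators have different fixed points, and their commutator is a non-trivial translation. Hence $|\cT_4|\ge2$.

Set $r=2ts$, so that $r\le|S|$. Suppose that $\cT_t$ has $r$ positive elements. At least $r-j+1$ of them move the $j$-th largest element of $S$ out of $S$. Summing over $j\le r$ gives $r(r+1)/2\le r\cdot ts$, which is false. Since $\cT_t=-\cT_t$, the bound follows.
\end{proof}

\subsection{Determination of the slopes}

Let $\lambda$ be the slope of a generator. Conjugation by the generator gives $\lambda^{\pm1}\cT_t\subset\cT_{t+2}$, so $\cT_t+\lambda\cT_t\subset\cT_{2t+2}$. There are at least $\kappa$ values of $\lambda$. Apply Lemma \ref{dilates} for $t=4,10,22$. We get
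\[
184s\ge|\cT_{46}|\ge(\kappa/C_0)^{3/2}|\cT_4|\ge(\kappa/C_0)^{3/2}s/\kappa .
\]
Hence $\kappa$ is finite.

Suppose that $\lambda\ne\pm1$. Then $\lambda$ is not a root of unity. By Kronecker's theorem, or trivially if $\lambda$ is transcendental, the field $\bQ(\lambda)$ has an absolute value with $|\lambda^q|>2$ for some $q\in\bZ$. So for every finite $r$, the $2^r$ sums $\xi=\sum_{i<r}\epsilon_i\lambda^{qi}$ with $\epsilon_i\in\{0,1\}$ are distinct. They satisfy $\cT_4+\xi\cT_4\subset\cT_t$ with $t=4+r(4+2|q|r)$. Lemmas \ref{dilates} and \ref{transl} give $2^r\le C_0(4t\kappa)^2$, which is false for large $r$.

Therefore the maps in $\cG$ have exactly two slopes, and these are opposite. The line $\ell$ meets $\cA$ in a harmonic quadruple, and $\ell\in\cA$ by Lemma \ref{short}.

It remains to check that the quadruple in $\cB$ is harmonic too. Take $\ell'$ as the line at infinity for $\cB$, with coordinates chosen as for $\cA$. Let $g,\hat g\in\cG$ have opposite slopes, so that $h=g^{-1}\hat g$ is an involution. By \eqref{almost}, for all but $2s$ elements $u\in S$ we have $\hat g(u)\in T$ and $h(u)\in S$. For these $u$, the line $h(u)$ is determined by the lattice. Hence the square of the corresponding map $h'$ of $\cB$ fixes at least $|S|-4s\ge2$ points, and it is the identity. The slope of $h'$ is not $1$, because the two lines do not meet on $\ell'$. So it is $-1$, and Proposition \ref{goal} holds in this case.

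\section{Arrangements with at least three heavy points}\label{three}

In this section, we prove Proposition \ref{goal} in the remaining case. We divide the triple points into blocks, each governed by one abelian group, and show that there is only one block. We treat $\cA$ and $\cB$ simultaneously.

\subsection{Blocks}\label{blocks}

To three distinct points of a projective plane we associate a group. If they lie on a line, it is the group of translations of the complement of that line. Otherwise it is the torus fixing the three points. The fixed points of this group are the points of the line in the first case, and the three vertices in the second.

To three heavy points we associate the product $G$ of these groups for the plane of $\cA$ and for the plane of $\cB$. We write $G$ additively, and identify it with its open orbit in the product of the two planes.

Suppose that $G$ fixes $(P_i,P_i')$. Then $G$ acts on the pairs of lines through these points by a quotient $\pi_i\colon G\to G_i$. Apart from finitely many lines, which we ignore, the map $H\mapsto(H,H')$ identifies $S_i$ with a subset of $G_i$. This subset projects injectively to each of the two factors of $G_i$. For two different fixed pairs, $(\pi_i,\pi_j)\colon G\to G_i\times G_j$ is an isomorphism. For a third one, we have
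\[
\pi_l(x,y)=\varphi(x)+\psi(y)
\]
with isomorphisms $\varphi\colon G_i\to G_l$ and $\psi\colon G_j\to G_l$. Lines $x\in S_i$, $y\in S_j$ and $z\in S_l$ are concurrent if and only if $z=\varphi(x)+\psi(y)$.

\begin{defn}
Let $\Gamma\subset G$ be internal, with $|\Gamma|\gtrsim n^2$ and $|\Gamma-\Gamma|\lesssim n^2$. A heavy point $P_i$ is \emph{attached} to $\Gamma$ if $G$ fixes $(P_i,P_i')$ and $|\pi_i(\Gamma)|\lesssim n$. We call $\Gamma$ a \emph{cell} if at least three heavy points are attached to it. Two cells are \emph{equivalent} if they lie in the same group and one is bounded with respect to the other. A \emph{block} is an equivalence class of cells.
\end{defn}

By Ruzsa covering, equivalent cells have the same bounded sets. Fix a block $B$, a cell $\Gamma$ in it, and attached points $P_i,P_j,P_l$. We call an internal set $X\subset G_i$ \emph{bounded} if it is contained in $\pi_i(\Delta)$ for a $\Gamma$-bounded set $\Delta$. We note three properties.
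\begin{itemize}
\item[(a)] Bounded subsets of $G_i$ have size $\lesssim n$. Indeed, $\Gamma$ has a large fiber under $\pi_i$, so $n|\pi_i(\Delta)|\lesssim|\Delta+\Gamma|\lesssim n^2$. In particular, the attached points depend only on $B$.
\item[(b)] If $X\subset G_i$ and $Y\subset G_j$ are bounded, then $X\times Y$ is $\Gamma$-bounded, since $|(X\times Y)+\Gamma|\lesssim n^2$ by (a). If both are large, then $X\times Y$ is a cell in $B$.
\item[(c)] If $X\subset G_i$ is bounded, then so is $\psi^{-1}\varphi(X)\subset G_j$. Indeed, the set $Y=\pi_j(\Gamma)$ is large, and $|\varphi(X)+\psi(Y)|\lesssim n$ by (a) and (b). Now apply Ruzsa covering.
\end{itemize}

Choose an increasing sequence of bounded subsets of $S_i$ whose masses tend to the supremum of the masses of all such subsets, and let $B_i$ be its union. Every bounded subset of $S_i$ lies in $B_i$ up to a null set. If $P_i$ is not attached to $B$, set $B_i=\emptyset$. Let $w_i(B)$ be the mass of $B_i$.

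\begin{lem}\label{blocklem}
Let $i,j,l$ be distinct, and let $B$ and $\hat B$ be different blocks.
\begin{enumerate}
\item The set $(B_i\times B_j)\cap(\hat B_i\times\hat B_j)$ is null.
\item If $P_i,P_j,P_l$ are attached to both blocks, then $B_i\cap\hat B_i$ is null.
\item Almost every concurrent triple in $S_i\times S_j\times S_l$ lies in $B_i\times B_j\times B_l$ for some block $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there are large sets $X\subset S_i$ and $Y\subset S_j$ which are bounded for both blocks. In each plane, choose coordinates in which the two pencils are $x=\mathrm{const}$ and $y=\mathrm{const}$. The group of either block then acts as a product of two elementary groups. The images of $X$ and $Y$ in that plane are large and structured for these groups. By Lemma \ref{sumprod}, the two blocks have the same group $G$. By (b), both contain the cell $X\times Y$, a contradiction.

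(2) The two blocks have the same group. If a large set $X\subset S_i$ is bounded for both, then both contain the cell $X\times\psi^{-1}\varphi(X)$, by (b) and (c).

(3) By (1), only countably many blocks have $w_iw_j>0$. So it suffices to show that an internal set of $\gtrsim n^2$ concurrent triples has a part of positive measure in one block. We may assume that each $x\in S_i$ which occurs in the set occurs in $cn$ of its triples, for a standard $c>0$. By the Balog--Szemer\'edi--Gowers theorem, there is a large set $X$ of such $x$ with $|X-X|\lesssim n$.

For a sufficiently small standard $c'>0$, the set
\[
Y=\{y\in S_j\mid|(\varphi(X)+\psi(y))\cap S_l|\ge c'n\}
\]
is large, and $\gtrsim n^2$ of our triples have their first two entries in $X\times Y$. Among the sets $\varphi(X)+\psi(y)$ with $y\in Y$, at most $1/c'$ are pairwise disjoint. Hence $\psi(Y)$ is $\varphi(X)$-bounded. It follows that $X\times Y$ is a cell to which $P_i,P_j,P_l$ are attached. Almost all of these $\gtrsim n^2$ triples lie in its block.
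\end{proof}

From now on we consider only blocks with at least two non-zero weights $w_i(B)$. There are countably many of them. For $i<j$, the pairs in $S_i\times S_j$ lying in no block have measure
\[
u_{ij}=m_im_j-\sum_Bw_i(B)w_j(B)\ge0 .
\]

\begin{lem}\label{count}
We have $\sum_B\beta(w(B))+\sum_{i<j}u_{ij}\le\frac14$.
\end{lem}

\begin{proof}
Fix a finite $r$, and consider the subarrangement $S_1\cup\dots\cup S_r$. Its intersection points other than $P_1,\dots,P_r$ have multiplicity at most $r$. By Lemma \ref{blocklem} (1) and (3), almost all of them fall into the following disjoint classes. For each block $B$, there is the class of points all of whose lines belong to $B$. The remaining points are double points whose two lines lie in no common block. Here we use that two triples of lines which share a pair belong to the same block.

The double points of the last class contribute $\sum_{i<j\le r}u_{ij}$ to $\mu_\cA/n^2$. The points attached to a block $B$ are collinear in the real plane, or there are three of them. Apply Lemma \ref{lower} to internal approximations of $B_1,\dots,B_r$. It shows that the class of $B$ contributes at least $\beta(w_1(B),\dots,w_r(B))$. By \eqref{S}, we have $\mu_\cA\le n^2/4+n$. Now let $r$ tend to infinity.
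\end{proof}

\subsection{Uniqueness of the block}\label{unique}

\begin{prop}\label{oneblock}
There is a block $B$ with $w_i(B)=m_i$ for all $i$.
\end{prop}

We prove this in three steps. A \emph{polygon} is a sequence of unit vectors $e_i\in\bR^2$ with $\sum m_ie_i=0$.

\begin{step}
We show that, for every polygon and every block $B$, the sequence $w=w(B)$ satisfies
\begin{equation}\label{E1}
\Bigl\|\sum_iw_ie_i\Bigr\|=\max\{0,\,2\max_iw_i-|w|\},
\end{equation}
and that
\begin{equation}\label{E2}
u_{ij}=0\quad\text{unless}\quad e_i=-e_j .
\end{equation}
\end{step}

For any summable $w\ge0$, set
\[
\gamma(w)=\sum_{i<j}w_iw_j\frac{1-\langle e_i,e_j\rangle}2=\frac14\Bigl(|w|^2-\Bigl\|\sum_iw_ie_i\Bigr\|^2\Bigr).
\]
The triangle inequality gives $\gamma(w)\le\beta(w)$. On the other hand,
\[
\frac14=\gamma(m_1,m_2,\dots)=\sum_B\gamma(w(B))+\sum_{i<j}u_{ij}\frac{1-\langle e_i,e_j\rangle}2 .
\]
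Comparing this with Lemma \ref{count}, term by term, gives \eqref{E1} and \eqref{E2}.

\begin{step}
We treat the case $m_1<\frac12$.
\end{step}

There is a polygon whose vectors are not all parallel. To see this, let $t$ be minimal with $m_1+\dots+m_t\ge\frac12$. If the inequality is strict, the masses of the three groups of indices $i<t$, $i=t$ and $i>t$ are the sides of a non-degenerate triangle. If it is an equality, we split each of the groups $i\le t$ and $i>t$ into two non-empty parts and use a non-degenerate quadrilateral. Fix such a polygon.

If $e_i$ and $e_j$ are not parallel, we can reflect both in the line spanned by $m_ie_i+m_je_j$. This gives another polygon, in which $e_i$ and $e_j$ have changed and the other vectors have not. Consequently, for any $i\ne j$ there is a polygon with $e_i\ne-e_j$. By \eqref{E2}, all $u_{ij}$ vanish.

Let $w=w(B)$. If $2w_i>|w|$, then \eqref{E1} forces $e_j=-e_i$ in every polygon, for each $j\neq i$ with $w_j>0$. This is impossible. Hence $\sum w_ie_i=0$ for every polygon. Comparing the fixed polygon with its reflection gives $w_i/m_i=w_j/m_j$ whenever $e_i$ and $e_j$ are not parallel. These pairs form a connected graph, so $w$ is proportional to $(m_i)$.

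Thus all heavy points are attached to every block. By Lemma \ref{blocklem} (2), the sets $B_1$ of different blocks are disjoint up to null sets, and so are the sets $B_2$. Since $u_{12}=0$, there is a single block, and it has $w_i(B)=m_i$ for all $i$.

\begin{step}
We treat the case $m_1=\frac12$.
\end{step}

Take the polygon with $e_j=-e_1$ for all $j\ge2$. By \eqref{E2}, we have $u_{jl}=0$ for $2\le j<l$. If a block has $w_jw_l>0$ for such $j$ and $l$, then \eqref{E1} gives
\begin{equation}\label{dominate}
w_1\ge\sum_{i\ge2}w_i .
\end{equation}
In particular, $P_1$ is attached to it. By Lemma \ref{blocklem} (2) and $u_{2l}=0$, for each $l\ge3$ there is a unique block $B^l$ with $w_2=m_2$ and $w_l=m_l$.

For different blocks among the $B^l$, the sets $B_1$ are disjoint up to null sets, by Lemma \ref{blocklem} (1). If there were at least two such blocks, then \eqref{dominate} would give
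\[
m_1\ge2m_2+\sum_{l\ge3}m_l>\tfrac12 .
\]
So all the $B^l$ coincide, and \eqref{dominate} shows that this block also has $w_1=\frac12$. This completes the proof of Proposition \ref{oneblock}.

\subsection{Determination of the directions}\label{directions}

Let $B$ be the block of Proposition \ref{oneblock}, and let $G$ be its group. We first show that $B$ controls every line, including the lines in null sets.

\begin{lem}\label{rich}
Let $H\in\cA$ be a line which misses $P_1$ and contains at most one heavy point. Then there are different heavy points $P_i,P_j\notin H$ and bounded sets $X\subset S_i$ and $Y\subset S_j$ such that $\gtrsim n$ points of $H$ lie on a line of $X$ and on a line of $Y$.
\end{lem}

\begin{proof}
The heavy points off $H$ have total mass at least $1-m_2$. This exceeds $\frac12$, because there are at least three heavy points. So finitely many of their pencils contain bounded subsets of total mass greater than $\frac12$. These lines meet $H$ in at most $n/2$ points, and the lines of one pencil meet $H$ in distinct points. The lemma follows from the pigeonhole principle.
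\end{proof}

Suppose that the real factor of $G$ is a torus. Then there are exactly three heavy points, and they are not collinear. By Proposition \ref{triangular}, some $H\in\cA$ contains none of them. Apply Lemma \ref{rich}. Choose coordinates in which the pencils at $P_i$ and $P_j$ are $x=\mathrm{const}$ and $y=\mathrm{const}$, and the third heavy point is the origin. Then $H$ is given by $y=\lambda(x-x_0)$ with $\lambda x_0\ne0$. We obtain a large set of $x$-coordinates which is structured both for the dilations with center $0$ and for those with center $x_0$. This contradicts Lemma \ref{sumprod}.

Hence all heavy points lie on one line $\ell$, and the real factor of $G$ is the group of translations of the complement of $\ell$. We need one more lemma.

\begin{lem}\label{ring}
Let $\Lambda=\sR$ or $\Lambda=\sR\times\sC$. Let $X\subset\Lambda$ be a large set with $|X-X|\lesssim n$ which projects injectively to each factor. Then
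\[
\cO=\{\lambda\in\Lambda\mid|X+\lambda X|\lesssim n\}
\]
is a subring of $\Lambda$. It projects injectively to each factor, and its images consist of standard algebraic numbers.
\end{lem}

\begin{proof}
We have $\lambda\in\cO$ if and only if $\lambda X$ is $X$-bounded. In that case, multiplication by $\lambda$ preserves the $X$-bounded sets. So $\cO$ is a ring. If $\lambda\ne0$ has a zero component, then $|X+\lambda X|=|X|^2$ by the injectivity of the two projections of $X$. Hence $\cO$ projects injectively to each factor. For the last assertion we may therefore assume that $\Lambda=\sR$.

Set $D=X-X$. There is a finite set $F$ with $D+D\subset D+F$. With $f=|F|$, the $t$-fold sumset $tD$ has at most $t^f|D|$ elements. Let $\lambda\in\cO$. By the pigeonhole principle, there is a large set $E\subset D$ with $\lambda^iE\subset2D$ for $0\le i\le2f$; take $E=X_0-X_0$, where each $\lambda^iX_0$ lies in one translate of $D$.

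Let $p$ be a polynomial of degree at most $2f$ with coefficients in $\{0,\dots,r-1\}$. Then
\[
E+p(\lambda)E\subset\bigl(1+2r(2f+1)\bigr)D .
\]
By Lemma \ref{dilates}, the number of values $p(\lambda)$ is at most $Cr^{2f}$, where $C$ is standard and independent of $r$. There are $r^{2f+1}$ polynomials. For a large finite $r$, two of them take the same value, so $\lambda$ is algebraic.
\end{proof}

Take $\ell$ as the line at infinity. Choose coordinates in which the pencils at $P_1,P_2,P_3$ are $x=\mathrm{const}$, $y=\mathrm{const}$ and $y-x=\mathrm{const}$. Let $X\subset S_1$ be large and bounded. By (b) and (c) of \S\ref{blocks}, the block $B$ contains a cell $\Gamma$ whose real projection is $X\times(-X)$. Here we identify $X$ with its set of $x$-coordinates.

Let $H\in\cA$ be an affine line of slope $\lambda\ne\infty$. By Lemma \ref{rich} and (b), there is a large $\Gamma$-bounded set $\Delta$ of intersection points on $H$. The function $y-\lambda x$ is constant on $\Delta$. So on the real projection of $\Gamma+\Delta$, each of its fibers has at least $|\Delta|$ points. Since $|\Gamma+\Delta|\lesssim n^2$, we obtain
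\begin{equation}\label{mult}
|X+\lambda X|\lesssim n .
\end{equation}
By Lemma \ref{ring}, every such slope is a standard algebraic number. The set of slopes is internal, so it is finite. By Lemma \ref{short}, we have $\ell\in\cA$.

It follows that the points $P_i'$ lie on $\ell'$, so the second factor of $G$ is also a group of translations. Choose coordinates for $\cB$ in the same way. Then $G=\Lambda^2$ with $\Lambda=\sR\times\sC$. Regard $X$ as a subset of $\Lambda$, so that $\Gamma=X\times(-X)$. The same count, now made in $\Lambda^2$, proves \eqref{mult} for the pair $(\lambda,\lambda')$ of slopes of $H$ and $H'$.

So all these pairs lie in the ring $\cO$ of Lemma \ref{ring}. Hence $\lambda\mapsto\lambda'$ extends to an isomorphism between two rings of algebraic numbers, and then to an automorphism of $\bC$. The intersection points on $\ell$ and $\ell'$ are these slopes together with $\infty$. This proves Proposition \ref{goal}.

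\section{Proof of the main results}\label{end}

In this section, we deduce the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{Main}]
Part (1) follows from \S\ref{limit} and Proposition \ref{goal}.

For (2), assume that $L(\cA)$ has a free realization, with exponents $(1,a,b)$ and $a\le b$. Then every realization has $\chi_0=(t-a)(t-b)$. If $n_{\cA,H}>a$ for some $H\in\cA$, then all realizations are free by Theorem \ref{basic} (1). Otherwise $\cA\in\cS$, and $\cA$ has a rigid line $H$ by (1). The Ziegler restrictions onto $H$ have the same exponents in all realizations. By Theorem \ref{basic} (2), all realizations are free.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{pencils} and \ref{dich}]
The lines through $k$ points are dual to points on a union of $k$ lines. The tangents of a curve of class at most $k$ are dual to points on a curve of degree at most $k$. Freeness is unchanged by field extensions, and there are finitely many lattices with fewer than $n_0$ lines. So Corollary \ref{pencils} follows from Theorem \ref{Main} (2).

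A free arrangement which is not divisionally free lies in $\cS$, by Theorem \ref{basic} (1). So Corollary \ref{dich} follows from Theorem \ref{Main} (1).
\end{proof}

\begin{thebibliography}{PRRW}

\bibitem[A1]{A1} T.~Abe, Chambers of 2-affine arrangements and freeness of 3-arrangements, J. Algebraic Combin. \textbf{38} (2013), 65--78.

\bibitem[A2]{A2} T.~Abe, Roots of characteristic polynomials and intersection points of line arrangements, J. Singul. \textbf{8} (2014), 100--117.

\bibitem[ACKN]{ACKN} T.~Abe, M.~Cuntz, H.~Kawanoue and T.~Nozawa, Non-recursive freeness and non-rigidity of plane arrangements, arXiv:1411.3351.

\bibitem[AS1]{AS1} C.~Anghel and R.~Stan, Terao's freeness conjecture for arrangements of 15 and 16 lines, arXiv:2610.25868.

\bibitem[AS2]{AS2} C.~Anghel and R.~Stan, Generic splitting types and Terao's conjecture for seventeen and eighteen lines, arXiv:2611.21506.

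\bibitem[BK]{BK} M.~Barakat and L.~K\"uhne, Computing the nonfree locus of the moduli space of arrangements and Terao's freeness conjecture, Math. Comp. \textbf{92} (2023).

\bibitem[BS]{BS} F.~Beukers and C.~J.~Smyth, Cyclotomic points on curves, in: Number theory for the millennium I, A K Peters, 2002, 67--85.

\bibitem[BKT]{BKT} J.~Bourgain, N.~Katz and T.~Tao, A sum-product estimate in finite fields, and applications, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem[DIM]{DIM} A.~Dimca, D.~Ibadula and D.~A.~M\u acinic, Numerical invariants and moduli spaces for line arrangements, arXiv:1609.06551.

\bibitem[E1]{E1} G.~Elekes, On the number of sums and products, Acta Arith. \textbf{81} (1997), 365--367.

\bibitem[E2]{E2} G.~Elekes, On linear combinatorics I. Concurrency---an algebraic approach, Combinatorica \textbf{17} (1997), 447--458.

\bibitem[ES]{ES} G.~Elekes and E.~Szab\'o, How to find groups? (and how to use them in Erd\H{o}s geometry?), Combinatorica \textbf{32} (2012), 537--571.

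\bibitem[FV]{FV} D.~Faenzi and J.~Vall\`es, Logarithmic bundles and line arrangements, an approach via the standard construction, arXiv:1209.4934.

\bibitem[GW]{GW} M.~X.~Goemans and D.~P.~Williamson, Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming, J. ACM \textbf{42} (1995), 1115--1145.

\bibitem[MV]{MV} S.~Marchesi and J.~Vall\`es, Triangular arrangements on the projective plane, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023).

\bibitem[MSS]{MSS} F.~Monteiro, H.~N.~S\'a Earp and T.~S.~R.~Silva, Foliations, free cores, and Terao's conjecture for seventeen lines, arXiv:2611.14689.

\bibitem[OT]{OT} P.~Orlik and H.~Terao, Arrangements of hyperplanes, Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem[PS]{PS} J.~Pach and M.~Sharir, On the number of incidences between points and curves, Combin. Probab. Comput. \textbf{7} (1998), 121--127.

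\bibitem[PRRW]{PRRW} G.~Petridis, O.~Roche-Newton, M.~Rudnev and A.~Warren, An energy bound in the affine group, arXiv:1911.03401.

\bibitem[Pre]{Tw} The generic splitting type and Terao's conjecture for arrangements of at most twenty lines, preprint, arXiv:2612.47159.

\bibitem[RSZ]{RSZ} O.~E.~Raz, M.~Sharir and F.~de Zeeuw, Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited, Duke Math. J. \textbf{165} (2016), 3517--3566.

\bibitem[TV]{TV} T.~Tao and V.~Vu, Additive combinatorics, Cambridge University Press, 2006.

\bibitem[To]{To} C.~D.~T\'oth, The Szemer\'edi--Trotter theorem in the complex plane, Combinatorica \textbf{35} (2015), 95--126.

\bibitem[Ts]{Ts} S.~Tsujie, A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$, arXiv:2611.35004.

\bibitem[WY]{WY} M.~Wakefield and S.~Yuzvinsky, Derivations of an effective divisor on the complex projective line, Trans. Amer. Math. Soc. \textbf{359} (2007), 4389--4403.

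\bibitem[Y1]{Y1} M.~Yoshinaga, On the freeness of 3-arrangements, Bull. London Math. Soc. \textbf{37} (2005), 126--134.

\bibitem[Y2]{Y2} M.~Yoshinaga, Freeness of hyperplane arrangements and related topics, arXiv:1212.3523.

\end{thebibliography}

\end{document}
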